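\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Hopf Algebras of Dimension $2p$ via a Determinant]{Hopf Algebras of Dimension $2p$ and the Determinant of $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra with antipode $S$, the base field being algebraically closed of characteristic $0$. We show that $\det(S^2)$ is a sign, determined by $\dim(H)$ and the order of either distinguished group-like element. This gives a short proof of Ng's theorem that $H$ is semisimple when its dimension is twice an odd prime. The proof needs only the basic theory of integrals and three formulas of Radford.
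\end{abstract}
\maketitle

\section{Introduction}
Over an algebraically closed field $k$ of characteristic $0$, much is known about Hopf algebras whose dimension has at most two prime factors. Prime dimension was treated in \cite{Zhu94}, and the case of the square of a prime was finished in \cite{Ng02}. When the dimension is a product of two distinct primes, the semisimple Hopf algebras are group algebras and their duals \cite{Mas95}, \cite{EG98}, \cite{GW00}, so the problem is to prove semisimplicity.

For dimension $2p$, with $p$ an odd prime, this was done by Ng \cite[Theorem 3.3]{Ng05}, after earlier work on dimensions $6$ and $10$ \cite{Wil88} and $14$ \cite{BD04}. A recent preprint of Zhen, Liu and Yu \cite{ZLY26} treats products of two distinct odd primes, and relies on Ng's theorem for the even case. The simplest proof of that theorem known to us is the original one, which goes through the possible orders of the distinguished group-like elements of $H$ and $H^*$. Their least common multiple is $1$, $2$, $p$ or $2p$, and each value has its own argument. These use, respectively, an alternating form, a lemma on cyclotomic polynomials, a parity theorem for Hopf algebras of odd index \cite[Corollary 2.2]{Ng04}, and a semisimplicity criterion \cite[Lemma 5.1]{Ng02}.

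In this paper, we prove Ng's theorem (Theorem \ref{main}) by computing $\det(S^2)$ in two ways. The Nakayama automorphism of a Frobenius algebra has determinant $1$, and this leads to a formula for $\det(S^2)$ in every dimension (Proposition \ref{det}). If $\dim(H)=2p$ and $\Tr(S^2)=0$, then the eigenvalues of $S^2$ form $p$ pairs $\pm\zeta$, and their product contradicts the formula. The two results imported from \cite{Ng02} and \cite{Ng04} are no longer needed, and there is no separate unimodular case. We also do without the Nichols--Zoeller theorem \cite{NZ89} and the Larson--Radford theorems \cite{LR88a}, \cite{LR88b}. The only results we quote are those in Theorem \ref{known}, all of which underlie the original proof as well.

We keep from \cite{Ng05} the idea of restricting $S^2$ to the eigenspaces of a distinguished group-like element and reading off its eigenvalues from the vanishing of the trace. What we add is the use of the determinant. We know of no reference for Proposition \ref{det}, although it follows quickly from a formula in \cite{Rad94}.

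\section{Notation and Preliminaries}
We fix an algebraically closed field $k$ of characteristic $0$ and a Hopf algebra $H$ over $k$ of finite dimension $N$, with antipode $S$, counit $\epsilon$ and comultiplication $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$. Our general reference is \cite{Mon93}. The group-like elements of $H$ form a finite group $G(H)$, and $o(a)$ is the order of $a\in G(H)$. For $a,x\in H$ and $\beta\in H^*$, put
$$
r(a)(x)=xa,\qquad
\beta\rightharpoonup x=\sum x_{(1)}\beta(x_{(2)}),\qquad
x\leftharpoonup\beta=\sum\beta(x_{(1)})x_{(2)}\,.
$$

Choose a left integral $\Lambda\in H$ and a right integral $\lambda\in H^*$ with $\lambda(\Lambda)=1$. Thus $x\Lambda=\epsilon(x)\Lambda$ and $x\leftharpoonup\lambda=\lambda(x)1$ for $x\in H$. The distinguished group-like elements $g\in G(H)$ and $\alpha\in G(H^*)$ are given by
$$
\beta\lambda=\beta(g)\lambda\quad(\beta\in H^*),\qquad
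\Lambda x=\alpha(x)\Lambda\quad(x\in H)\,.
$$
The antipode of $H^*$ is the transpose of $S$. The antipodes are bijective and interchange left and right integrals, so passing from $H$ to $H^*$ replaces the pair $(g,\alpha)$ by $(\alpha^{-1},g^{-1})$.

\begin{theorem}\label{known}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] {\rm (Larson--Sweedler \cite{LS69})} The bilinear form $(a,b)\mapsto\lambda(ab)$ on $H$ is non-degenerate, and $H$ is semisimple if and only if $\epsilon(\Lambda)\ne0$.
\item[(ii)] {\rm (Radford \cite{Rad76})} For all $a\in H$,
\begin{equation}\label{eS}
S^4(a)=g(\alpha\rightharpoonup a\leftharpoonup\alpha^{-1})g^{-1}\,.
\end{equation}
\item[(iii)] {\rm (Radford \cite{Rad94})} For all $a,b\in H$,
\begin{align}
\lambda(ab)&=\lambda\bigl(S^2(b\leftharpoonup\alpha)\,a\bigr)\,,\label{eN}\\
\Tr(r(a)\circ S^2)&=\lambda(a)\,\epsilon(\Lambda)\,.\label{eT}
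\end{align}
\end{enumerate}
\end{theorem}

Conjugation by $g$ commutes with $a\mapsto\alpha\rightharpoonup a\leftharpoonup\alpha^{-1}$. Hence \eqref{eS} gives $S^{4m}=\id$ for every common multiple $m$ of $o(g)$ and $o(\alpha)$.

The next lemma is a form of \cite[Lemma 3.2]{Ng05}; compare also \cite[Lemma 1.2]{HN09}. We prove it directly, using the classical isomorphism $H\otimes H\cong H^{\oplus N}$ of $H$-modules in place of the Nichols--Zoeller theorem.

\begin{lemma}\label{blocks}
Let $a\in G(H)$ have order $d$, and put $H_\omega=\{x\in H\mid xa=\omega x\}$ for each $d$th root of unity $\omega\in k$. Then $H=\bigoplus_\omega H_\omega$, each $H_\omega$ is stable under $S^2$, and
$$
\dim(H_\omega)=N/d,\qquad \Tr(S^2|_{H_\omega})=\Tr(S^2)/d\,.
$$
In particular, $d$ divides $N$ and $\det r(a)=(-1)^{N-N/d}$.
\end{lemma}
\begin{proof}
Since $r(a)^d=\id$, the space $H$ is the direct sum of the $H_\omega$, and the projection onto $H_\omega$ is
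$$
P_\omega=\frac1d\sum_{j=0}^{d-1}\omega^{-j}r(a^j)\,.
$$
The algebra map $S^2$ fixes $a$, so it preserves $H_\omega$. The two numbers to be computed are $\Tr(P_\omega)$ and $\Tr(P_\omega\circ S^2)$. It is therefore enough to show that
$$
\Tr(r(b))=0\quad\text{and}\quad\Tr(r(b)\circ S^2)=0\qquad\text{for }1\ne b\in G(H)\,.
$$

We have $\lambda(b)b=b\leftharpoonup\lambda=\lambda(b)1$, so $\lambda(b)=0$, and the second trace vanishes by \eqref{eT}. For the first, consider the map $\Phi(x\otimes y)=\sum xy_{(1)}\otimes y_{(2)}$ on $H\otimes H$, whose inverse is $x\otimes y\mapsto\sum xS(y_{(1)})\otimes y_{(2)}$. It satisfies
$$
\Phi\circ(\id\otimes r(b))=(r(b)\otimes r(b))\circ\Phi\,,
$$
so $Nt=t^2$ for $t=\Tr(r(b))$. Now $t$ is a sum of $N$ roots of unity, not all equal to $1$. Embedding the field they generate in $\BC$ and taking real parts, we see that $t\ne N$. Thus $t=0$.

Finally, the product of all the $d$th roots of unity is $(-1)^{d-1}$, and so $\det r(a)=(-1)^{(d-1)N/d}$.
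\end{proof}

\section{The determinant of $S^2$}
This section expresses $\det(S^2)$ in terms of either distinguished group-like element. In dimension $2n$ with $n$ odd, comparing the two expressions relates $o(g)$ to $o(\alpha)$.

\begin{proposition}\label{det}
For every Hopf algebra $H$ over $k$ of finite dimension $N$,
$$
\det(S^2)=(-1)^{N-N/o(\alpha)}=(-1)^{N-N/o(g)}\,.
$$
\end{proposition}
\begin{proof}
Fix a basis $x_1,\dots,x_N$ of $H$. Let $M=(\lambda(x_ix_j))$, and let $T$ be the matrix of the map $b\mapsto S^2(b\leftharpoonup\alpha)$. Equation \eqref{eN} says that $M=M^{\mathsf t}\,T$. As $M$ is invertible, $\det(T)=1$.

The transpose of $b\mapsto b\leftharpoonup\alpha$ is left multiplication by $\alpha$ on $H^*$, which the antipode of $H^*$ conjugates into right multiplication by $\alpha^{-1}$. By Lemma \ref{blocks} for $H^*$, its determinant is $(-1)^{N-N/o(\alpha)}$. Hence
$$
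1=\det(T)=(-1)^{N-N/o(\alpha)}\det(S^2)\,,
$$
which is the first formula for $\det(S^2)$. The second is the first applied to $H^*$.
\end{proof}

\begin{corollary}\label{parity}
Suppose that $\dim(H)=2n$ with $n$ odd. Then either $o(g)$ and $o(\alpha)$ are both odd and $\det(S^2)=1$, or they are both even and $\det(S^2)=-1$.
\end{corollary}
\begin{proof}
A divisor $d$ of $2n$ is odd exactly when $2n-2n/d$ is even.
\end{proof}

\begin{remark}
Although we do not need it, the other result announced in the abstract of \cite{Ng05} follows at once. Let $H$ be non-semisimple of dimension $2n$ with $n$ odd, so that $\Tr(S^2)=\lambda(1)\epsilon(\Lambda)=0$. If $g$ and $\alpha$ were both trivial, then $S^2$ would be an involution of trace $0$. Its determinant would be $(-1)^n=-1$, contrary to Corollary \ref{parity}. So $H$ and $H^*$ cannot both be unimodular. Corollary \ref{parity} also contains \cite[Lemma 2.2]{HN09}, which excludes $(o(g),o(\alpha))=(p,2)$ in dimension $2p^2$.
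\end{remark}

\section{Hopf algebras of dimension $2p$}
We now compute $\det(S^2)$ a second time, from the eigenvalues of $S^2$, and obtain Ng's theorem.

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra over $k$ with $\dim(H)=2p$, where $p$ is an odd prime. Then $H$ is semisimple.
\end{theorem}
\begin{proof}
By \eqref{eT}, $\Tr(S^2)=\lambda(1)\epsilon(\Lambda)$. In view of Theorem \ref{known}(i), it suffices to prove that $\Tr(S^2)\ne0$.

Suppose that $\Tr(S^2)=0$. This condition is unchanged when $H$ is replaced by $H^*$, so we may assume that $d=o(g)\ge o(\alpha)$. Both orders divide $2p$ by Lemma \ref{blocks}. By Corollary \ref{parity}, they both lie in $\{1,p\}$ or both lie in $\{2,2p\}$. Hence $o(\alpha)$ divides $d$, and $S^{4d}=\id$. Every eigenvalue $\zeta$ of $S^2$ therefore satisfies $\zeta^{2d}=1$.

Apply Lemma \ref{blocks} with $a=g$. On each $H_\omega$, the operator $S^2$ has $2p/d$ eigenvalues, counted with multiplicity, and their sum is $0$. They can be grouped into pairs $\{\zeta,-\zeta\}$. Indeed, if $d\ge p$, there are at most two of them and they are non-zero. If $d\le2$, they lie in $\{\pm1,\pm\sqrt{-1}\}$, and $1,\sqrt{-1}$ are linearly independent over $\BQ$.

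In particular, $2p/d$ is even. So $d$ is odd, and $\det(S^2)=1$ by Corollary \ref{parity}. On the other hand, the $2p$ eigenvalues of $S^2$ on $H=\bigoplus_\omega H_\omega$ form $p$ pairs $\pm\zeta_1,\dots,\pm\zeta_p$. Consequently
$$
1=\det(S^2)^d=\prod_{j=1}^{p}(-\zeta_j^2)^d=(-1)^{pd}=-1\,,
$$
which is impossible.
\end{proof}

Together with Masuoka's description of the semisimple case \cite{Mas95}, the theorem shows, as in \cite{Ng05}, that the Hopf algebras of dimension $2p$ over $k$ are, up to isomorphism, $k[\BZ_{2p}]$, the group algebra of the dihedral group of order $2p$, and the dual of the latter.

\begin{thebibliography}{Mon93}

\bibitem[BD04]{BD04} M. Beattie and S. D\u{a}sc\u{a}lescu, \emph{Hopf algebras of dimension $14$}, J. London Math. Soc. (2) \textbf{69} (2004), 65--78.

\bibitem[EG98]{EG98} P. Etingof and S. Gelaki, \emph{Semisimple Hopf algebras of dimension $pq$ are trivial}, J. Algebra \textbf{210} (1998), 664--669.

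\bibitem[GW00]{GW00} S. Gelaki and S. Westreich, \emph{On semisimple Hopf algebras of dimension $pq$}, Proc. Amer. Math. Soc. \textbf{128} (2000), 39--47.

\bibitem[HN09]{HN09} M. Hilgemann and S.-H. Ng, \emph{Hopf algebras of dimension $2p^2$}, J. London Math. Soc. (2) \textbf{80} (2009), 295--310; arXiv:0809.0699.

\bibitem[LR88a]{LR88a} R. G. Larson and D. E. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[LR88b]{LR88b} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem[LS69]{LS69} R. G. Larson and M. E. Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem[Mas95]{Mas95} A. Masuoka, \emph{Semisimple Hopf algebras of dimension $2p$}, Comm. Algebra \textbf{23} (1995), 1931--1940.

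\bibitem[Mon93]{Mon93} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics, vol. 82, Amer. Math. Soc., Providence, RI, 1993.

\bibitem[Ng02]{Ng02} S.-H. Ng, \emph{Non-semisimple Hopf algebras of dimension $p^2$}, J. Algebra \textbf{255} (2002), 182--197.

\bibitem[Ng04]{Ng04} S.-H. Ng, \emph{Hopf algebras of dimension $pq$}, J. Algebra \textbf{276} (2004), 399--406; arXiv:math/0304156.

\bibitem[Ng05]{Ng05} S.-H. Ng, \emph{Hopf algebras of dimension $2p$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2237--2242.

\bibitem[NZ89]{NZ89} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem[Rad76]{Rad76} D. E. Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

\bibitem[Rad94]{Rad94} D. E. Radford, \emph{The trace function and Hopf algebras}, J. Algebra \textbf{163} (1994), 583--622.

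\bibitem[Wil88]{Wil88} R. Williams, \emph{Finite dimensional Hopf algebras}, Ph.D. thesis, Florida State University, 1988.

\bibitem[ZLY26]{ZLY26} X. Zhen, G. Liu and J. Yu, \emph{Hopf algebras of dimension $pq$ are trivial}, preprint, 2026, arXiv:2611.39864.

\bibitem[Zhu94]{Zhu94} Y. Zhu, \emph{Hopf algebras of prime dimension}, Internat. Math. Res. Notices (1994), no. 1, 53--59.

\end{thebibliography}
\end{document}
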